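\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\De}{\Delta}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\balg}{b^{\mathrm{alg}}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

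\title{Finiteness of log canonical models of a fixed minimal pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Li and Z.~Li proved that a smooth projective minimal surface has finitely many log canonical models as the klt boundary varies. They asked whether a smooth variety with nef canonical divisor has finitely many smooth ones. We extend their theorem to minimal klt pairs of any dimension $n$ and Kodaira dimension at least $n-2$. Such a pair has finitely many log canonical models of dimension at most two, finitely many of dimension three and bounded Cartier index, and finitely many with bounded Cartier index and Betti numbers. We answer their question affirmatively for threefolds of positive Kodaira dimension and for fourfolds of Kodaira dimension at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\Cc$, and divisors have rational coefficients.

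The log canonical ring of a projective klt pair $(X,\De)$ is finitely generated \cite{BCHM10}. When $\kappa(K_X+\De)\geq0$, we call
\[
X\dto Y=\proj R(X,K_X+\De)
\]
the log canonical model of $(X,\De)$, whether or not this map is birational. For a fixed projective klt pair $(X,B)$, put
\[
\CC(X,B)=\{[Y]\mid Y\text{ is the log canonical model of a klt pair }(X,\De),\ \De\geq B\},
\]
where $[Y]$ is the isomorphism class of $Y$. Let $\CC^d(X,B)$ and $\CC_{\rm sm}(X,B)$ be the subsets of $d$-dimensional and of smooth models. We omit $B$ when it is zero. Real boundaries $\De$ give the same sets whenever good minimal models exist, for instance in dimension at most three \cite[Theorem~3.4]{SC11}.

Most known finiteness results confine $\De$ to a compact set. The geography of models \cite{BCHM10,SC11} treats a polytope of boundaries. Hu and Huang \cite[Theorem~1.4]{HH26} treat $\varepsilon$-lc pairs whose adjoint classes lie in a suitable compact set. Unbounded sets are handled by the Morrison-Kawamata cone conjecture, but only over the base of a Calabi-Yau fibration; see \cite{Kaw97,Tot10,LZ25,Li23,MS24}.

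X.~Li and Z.~Li \cite{LL26} let $\De$ vary freely. Their main theorem says that $\CC(X)$ is finite for a smooth projective minimal surface $X$. They show that this fails for some non-minimal surfaces. It also fails for a canonically polarized threefold, even if one counts only $\Qq$-factorial terminal models. They then ask whether $\CC_{\rm sm}(X)$ is finite when $X$ is smooth and $K_X$ is nef \cite[Question~1.5]{LL26}.

Our first result extends their theorem to pairs and to every dimension. Let $r(Y)\in\Zz_{>0}\cup\{\infty\}$ be the least $r$ such that $rW$ is Cartier for every integral Weil divisor $W$ on $Y$. Let $\balg_{2k}(Y)$ be the dimension of the subspace of $H_{2k}(Y,\Qq)$ spanned by subvarieties.

\begin{theorem}\label{thm:main}
Let $(X,B)$ be a projective klt pair. Assume that $K_X+B$ is big, or that it is nef and $\kappa(K_X+B)\geq\dim X-2$. Fix integers $r$ and $b$.
\begin{enumerate}
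\item The set $\CC^d(X,B)$ is finite for $d\leq2$.
\item Only finitely many $[Y]\in\CC^3(X,B)$ satisfy $r(Y)\leq r$.
\item Only finitely many $[Y]\in\CC(X,B)$ satisfy $r(Y)\leq r$ and $\balg_{2k}(Y)\leq b$ for all $2\leq k\leq\dim Y-2$.
\end{enumerate}
\end{theorem}

The bound on $r(Y)$ in (2) is necessary by \cite[Theorem~1.4 and Remark~5.3]{LL26}. When $K_X+B$ is not big, nefness cannot be dropped, by \cite[Theorem~1.3]{LL26}. For surfaces, abundance makes the assumption on $\kappa$ automatic.

\begin{corollary}\label{cor:surface}
If $(X,B)$ is a projective klt surface pair and $K_X+B$ is nef, then $\CC(X,B)$ is finite.
\end{corollary}

This contains \cite[Theorem~1.1]{LL26}, because a smooth minimal surface with $K_X$ not nef has Picard number at most two, and hence at most four contractions.

Log canonical models of surfaces are always morphisms. For a surjective morphism $X\to Y$ one has $\balg_{2k}(Y)\leq\balg_{2k}(X)$, so we also obtain the following.

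\begin{corollary}\label{cor:morphism}
Under the assumptions of Theorem~\ref{thm:main}, only finitely many $[Y]\in\CC(X,B)$ with $r(Y)\leq r$ come from log canonical models $X\to Y$ which are morphisms.
\end{corollary}

A birational morphism between smooth projective varieties is a log canonical model: take for $\De$ half the pullback of a general sufficiently ample divisor. Thus a smooth projective variety of general type has birational morphisms onto only finitely many smooth projective varieties. For threefolds this is a theorem of Tsai, recalled in \cite[\S1]{LL26}.

Our second result concerns the question of Li and Li.

\begin{theorem}\label{thm:smooth}
Let $X$ be a smooth projective variety of dimension $n\leq4$ with $K_X$ nef and $\kappa(X)\geq n-2$. Then $\CC_{\rm sm}(X)$ is finite.
\end{theorem}

The assumption on the Kodaira dimension serves only to supply abundance, good minimal models and the cone conjecture. What we need is isolated as condition (H) in Definition~\ref{def:H}.

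\begin{theorem}\label{thm:conditional}
The conclusions of Theorem~\ref{thm:main} hold for every projective klt pair satisfying {\rm(H)}. If $X$ is smooth of dimension at most four and $(X,0)$ satisfies {\rm(H)}, then $\CC_{\rm sm}(X)$ is finite.
\end{theorem}

We do not settle the question in full. For $n\leq4$ and $\kappa(X)\leq n-3$, which includes the finiteness of smooth minimal models of Calabi-Yau threefolds, our answer is conditional on (H). For $n\geq5$ we do not know how to remove the bound on $\balg_{2k}(Y)$.

The proof first uses the cone conjecture to reduce to birational models $Y$ of a fixed variety $T$. This step follows \cite{Kaw97,LZ25,Li23}, and translations of the generic fiber play the same role as in \cite{LL26}. Each valuation $v$ then defines a class $\beta_v^Y\in N_1(T)$, which records how orders of vanishing change from $T$ to $Y$. The main estimate bounds $\beta_v^Y$ independently of $Y$. If $r(Y)$ is bounded, these classes are also discrete, so infinitely many models would share larger and larger open subsets. A count of cycles excludes this. Bounding Cartier indices and counting cycles are familiar devices in the termination of flips \cite{KMM87,HQZ25,HLZ25}.

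Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:reduction} carries out the reduction, and Section~\ref{sec:estimate} proves the estimate. Theorem~\ref{thm:main} is proved in Section~\ref{sec:finite}. Section~\ref{sec:four} treats smooth fourfolds and proves Theorems~\ref{thm:smooth} and~\ref{thm:conditional}.

\section{Preliminaries}\label{sec:prelim}

A valuation always means $v=\ord_E$ for a prime divisor $E$ on some normal birational model. For a $\Qq$-Cartier divisor $N$, the number $v(N)$ is the coefficient of $E$ in the pullback of $N$. Log discrepancies are denoted by $a(v;X,B)$, or $a(v;X)$ if $B=0$. For a closed point $t$ of a smooth variety, $\ord_t$ is the order of vanishing at $t$. Resolutions are projective. A divisor is movable if the linear system of some multiple is nonempty and has no fixed divisor.

A birational contraction $\phi\colon X\dto X'$ is a birational map which extracts no divisor. It is $E$-non-positive if $p^*E\geq q^*\phi_*E$ on a common resolution $p\colon W\to X$, $q\colon W\to X'$.

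For a big $\Qq$-Cartier divisor $D$ on a normal projective variety $T$, put
\[
\sigma_v(D)=\inf\{v(E)\mid 0\leq E\sim_\Qq D\}.
\]
This depends only on the numerical class of $D$ \cite{ELMNP06}. If $R(T,D)$ is finitely generated, then $\phi\colon T\dto Y=\proj R(T,D)$ is a birational contraction, $\phi_*D$ is ample, and
\begin{equation}\label{eq:ample}
v(D)-v(\phi_*D)=\sigma_v(D).
\end{equation}
In this case the infimum is attained in $\frac1m|mD|$ for all sufficiently divisible $m$.

The log canonical model of a klt pair carries a klt boundary by \cite[Theorem~5.2]{FM00} and \cite{BCHM10}. Hence it has rational singularities. If $(X,B)$ is klt and $K_X+B$ is nef with $\kappa(K_X+B)\geq\dim X-2$, then $K_X+B$ is semiample; see \cite[\S3]{Fuj10}. We also use the following results.

\begin{theorem}[{\cite[Theorem~2.12]{HX13}, \cite[Theorem~3.4]{SC11}, \cite[Theorem~2.7]{LZ25}}]\label{thm:geography}
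Let $(X,B)$ be a projective $\Qq$-factorial klt pair, and $X\to Z$ a contraction with $K_X+B\sim_\Qq0/Z$. Assume that klt pairs of non-negative Kodaira dimension have good minimal models in dimension $\dim X-\dim Z$.
\begin{enumerate}
\item An effective divisor on $X$ which is nef over $Z$ is semiample over $Z$.
\item Every rational polyhedral cone in $\Eff(X/Z)$ is a finite union of rational polyhedral cones $P$ with the following property. There is a birational contraction $\phi\colon X\dto X'$ over $Z$, with $X'$ projective and $\Qq$-factorial, such that $\phi$ is $E$-non-positive and $\phi_*E$ is nef over $Z$ whenever $[E]\in P$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.1]{Tot10}, \cite[Theorem~3.8]{MS24}}]\label{thm:cone}
Let $(F,B)$ be a projective klt surface pair over a field of characteristic zero, with $K_F+B\sim_\Qq0$. Then $\operatorname{Aut}(F,B)$ has a rational polyhedral fundamental domain on the nef effective cone.
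\end{theorem}

\begin{theorem}[{\cite[Theorem~4.5]{Xu20}}]\label{thm:aut}
Let $(F,B)$ be a projective klt pair with $K_F+B\sim_\Qq0$. Then $\mathbf{Aut}^0(F,B)$ is an abelian variety, and its natural homomorphism to $\operatorname{Alb}(F)$ is an isogeny.
\end{theorem}

\begin{theorem}[\cite{Hao19}]\label{thm:hao}
On a smooth projective surface, the self-intersection numbers of rational curves are bounded below.
\end{theorem}

\begin{theorem}[\cite{Kaw89}]\label{thm:kawamata}
The exceptional locus of a $K$-negative small extremal contraction of a smooth projective fourfold is a disjoint union of planes with normal bundle $\Oo_{\Pp^2}(-1)^{\oplus2}$. The flip is smooth. It is obtained by blowing up the planes and blowing down each exceptional divisor $\Pp^2\times\Pp^1$ to $\Pp^1$.
\end{theorem}

\section{Reduction to finitely many admissible families}\label{sec:reduction}

\subsection{The hypothesis on the generic fiber}

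By \cite[Corollary~1.4.3]{BCHM10}, a klt pair $(X,B)$ has a crepant $\Qq$-factorial terminal model. Pulling back $\De-B$ shows that passing to this model can only enlarge $\CC(X,B)$. So we assume in this section that $(X,B)$ is $\Qq$-factorial and terminal.

\begin{definition}\label{def:H}
The pair $(X,B)$ satisfies (H) if $K_X+B$ is semiample and the contraction $f\colon X\to Z$ that it defines, with generic fiber $X_\eta$, has the following properties.
\begin{enumerate}
\item[(H1)] Klt pairs of non-negative Kodaira dimension have good minimal models in dimension $\dim X_\eta$.
\item[(H2)] There is a rational polyhedral cone in $\Eff(X_\eta)$ whose translates by pseudo-automorphisms of $(X_\eta,B_\eta)$ contain all classes of movable divisors.
\end{enumerate}
An arbitrary projective klt pair satisfies (H) if one of its crepant $\Qq$-factorial terminal models does.
\end{definition}

These are the hypotheses used in \cite{Li23}. Both are clear if $\dim X_\eta\leq1$. They hold for $\dim X_\eta=2$ by the surface minimal model program and Theorem~\ref{thm:cone}. Thus (H) holds if $K_X+B$ is nef and $\kappa(K_X+B)\geq\dim X-2$.

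Assume (H), and write $K_X+B\sim_\Qq L$, where $L$ is the pullback of an ample divisor on $Z$. We use the same letter on every variety over $Z$. Let $G$ be the group of birational self-maps of $X$ over $Z$ which are isomorphisms in codimension one and preserve all log discrepancies of $(X,B)$.

The next lemma is a variant of the lifting results of \cite{Kaw97,Li23,LZ26}. We include a proof because we need numerical equivalence on $X$, and not only over $Z$.

\begin{lemma}\label{lem:lift}
There are effective divisors $E_1,\dots,E_s$ on $X$ with the following property. If $\Gamma\geq0$ and $\Gamma_\eta$ is movable, then
\[
g_*\Gamma\equiv f^*N+\sum e_jE_j
\]
for some $g\in G$, some $e_j\in\Qq_{\geq0}$ and some $\Qq$-Cartier divisor $N$ on $Z$.
\end{lemma}

\begin{proof}
\emph{Step 1: every pseudo-automorphism $g$ of $(X_\eta,B_\eta)$ lies in $G$.}
Choose a rational $m$-canonical form $\omega$ with $\operatorname{div}\omega+mB$ pulled back from $Z$. Then $g^*\omega=\lambda\omega$ with $\lambda\in\Cc(Z)$. On a general fiber $X_z$, the integral of $|\omega_z|^{2/m}$ is positive, finite by the klt condition, and birationally invariant. Hence $|\lambda(z)|=1$, so $\lambda$ is constant and $g$ preserves log discrepancies. The prime divisors on $X$ are exactly the valuations of log discrepancy at most one. Therefore $g\in G$.

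\step{Step 2: translations.}
Put $K=\Cc(Z)$ and $\mathcal A=\mathbf{Aut}^0(X_\eta,B_\eta)$. Let $\Gamma\equiv E$ be effective divisors on $X_\eta$. We claim that
\begin{equation}\label{eq:translate}
\Gamma-E\sim_\Qq u(a_*E-E)\quad\text{for some }a\in\mathcal A(K),\ u\in\Qq.
\end{equation}
We may assume that both divisors are Cartier and that $\Gamma-E\in\mathbf{Pic}^0(X_\eta)$. Since $\mathcal A$ acts trivially on $\mathbf{Pic}^0$, the homomorphism $\theta\colon\mathcal A\to\mathbf{Pic}^0$, $a\mapsto a_*E-E$, is also given by $a\mapsto a_*\Gamma-\Gamma$. Let $\mathcal A_0$ be the identity component of its kernel.

Work over $\overline K$. The abelian variety $\mathcal A_0$ acts on the projective spaces $|E|$ and $|\Gamma|$, necessarily trivially. So a general $\mathcal A_0$-orbit misses $E+\Gamma$. Hence $\Gamma-E$ lies in the kernel of the restriction $\mathbf{Pic}^0\to\widehat{\mathcal A}_0$, which does not depend on the orbit. Taking $a_*E$ for $\Gamma$ shows that this kernel contains $\theta(\mathcal A)$. The restriction is surjective by Theorem~\ref{thm:aut}, so the kernel has the same dimension as $\theta(\mathcal A)$. Thus a multiple of $\Gamma-E$ is a $K$-point of $\theta(\mathcal A)$. By Poincar\'e reducibility, a further multiple lies in $\theta(\mathcal A(K))$. This proves \eqref{eq:translate}.

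\step{Step 3: the divisors $E_j$.}
Let $Q$ be the quotient of $N^1(X)_\Qq$ by the span of the vertical divisors. For $a\in\mathcal A(K)$ put $\tau_a=a_*-1\in\operatorname{End}(Q)$. This operator kills the classes which are numerically trivial on $X_\eta$, and its image consists of such classes. Hence $\tau_{a+a'}=\tau_a+\tau_{a'}$. The $\tau_a$ preserve the lattice of Weil divisor classes, so they form a group with finitely many generators $\tau_{a_1},\dots,\tau_{a_l}$.

Choose effective divisors $F_j$ on $X$ whose restrictions generate the cone in (H2). After applying an element of $G$, we have $\Gamma_\eta\equiv E_\eta$ for a non-negative rational combination $E$ of the $F_j$. By \eqref{eq:translate},
\[
[\Gamma]=[E]+\sum u_i\tau_{a_i}[E]\quad\text{in }Q,\qquad u_i\in\Qq.
\]
Applying $-\sum\lfloor u_i\rfloor a_i$, we may assume that $0\leq u_i<1$. Then $[\Gamma]$ is a convex combination of the classes $(a_I)_*[E]$, where $a_I=\sum_{i\in I}a_i$ and $I\subset\{1,\dots,l\}$.

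Finally, choose an effective Cartier divisor $A$ on $Z$ such that the components of $f^*A$ span the vertical classes. Any vertical class becomes a non-negative combination of these components after adding a multiple of $f^*A$. Take for the $E_j$ these components and all the divisors $(a_I)_*F_j$.
\end{proof}

\subsection{Admissible families}

\begin{definition}
An \emph{admissible family} consists of a contraction $h\colon T\to Z$ of normal projective varieties, the pullback $L$ of an ample divisor on $Z$, semiample divisors $H_1,\dots,H_m$ on $T$ ($m\geq0$) with $L+\sum H_j$ ample, and a set $\mathcal D$ of effective $\Qq$-Cartier divisors on $T$ such that:
\begin{enumerate}
\item[(A1)] each $\De\in\mathcal D$ satisfies $\De\equiv h^*N+\sum d_jH_j$ for some $\Qq$-Cartier $N$ and some $d_j\in\Qq_{>0}$;
\item[(A2)] $R(T,L+\De)$ is finitely generated for each $\De\in\mathcal D$;
\item[(A3)] for each resolution $p\colon T'\to T$, the numbers $\mult_tp^*\De$, with $t\in T'$ and $\De\in\mathcal D$, are bounded.
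\end{enumerate}
The \emph{models} of the family are the maps $T\dto\proj R(T,L+\De)$, $\De\in\mathcal D$.
\end{definition}

Since $\De$ is effective and ample over $Z$, the divisor $L+\De$ is big. So the models are birational contractions of $T$.

\begin{proposition}\label{prop:reduction}
Assume that $K_X+B$ is big or that {\rm(H)} holds. Then there are finitely many admissible families such that every element of $\CC(X,B)$ is the target of a model of one of them.

Under {\rm(H)}, the families can be chosen with the following further property. If $\Gamma\geq0$, the pair $(X,B+\Gamma)$ is klt and $L+\Gamma$ is movable, then the ample model of $\Gamma$ over $Z$ is isomorphic over $Z$ to one of the varieties $T$, and the divisor induced on it by $\Gamma$ belongs to $\mathcal D$.
\end{proposition}

\begin{proof}
We first explain how (A3) arises. Fix a klt pair $(X',B')$, a contraction $\pi\colon X'\to T$ and a resolution $p\colon T'\to T$. Choose a resolution $W$ of $X'$ mapping to $T'$, and let $K_W+B_W$ be the pullback of $K_{X'}+B'$. Suppose that $\De\geq0$ and $(X',B'+\pi^*\De)$ is klt. For a closed point $w\in W$ over $t\in T'$, the pullback $\De_W$ satisfies
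\[
\mult_tp^*\De\leq\mult_w\De_W<\dim W-\mult_wB_W.
\]
The right side is bounded, so these divisors $\De$ satisfy (A3).

If $K_X+B$ is big, write $K_X+B\sim_\Qq L+E$ with $L$ ample and $E\geq0$. Take $T=Z=X$ and $m=0$. Let $\mathcal D$ consist of the divisors $E+\Gamma$ with $\Gamma\geq0$ and $(X,B+\Gamma)$ klt.

Now assume (H), and let $(X,B+\Gamma)$ be klt with $\Gamma\geq0$. Take $k$ so divisible that $|kL|$ is free and $R(X,k(L+\Gamma))$ is generated in degree one. The fixed divisor $\Phi$ of $|k(L+\Gamma)|$ satisfies $\Phi\leq k\Gamma$. Replacing $\Gamma$ by $\Gamma-\Phi/k$ does not change the log canonical model. So we may assume that $L+\Gamma$ is movable.

By Lemma~\ref{lem:lift}, $g_*\Gamma\equiv f^*N+\sum e_jE_j$. Apply Theorem~\ref{thm:geography}(2) to the cone generated by the $[E_j]$, and pull back the decomposition to the orthant of coefficients $(e_j)$. Choose a piece containing $(e_j)$, with map $\phi\colon X\dto X'$. Put $\psi=\phi\circ g$, $B'=\psi_*B=\phi_*B$ and $\Gamma'=\psi_*\Gamma$. The pairs $(X,B)$ and $(X',B')$ are crepant under $\psi$.

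The map $\psi$ is $\Gamma$-non-positive. Indeed, let $p,q$ resolve $\psi$, and put $F=p^*\Gamma-q^*\Gamma'$. Then $-F$ is $p$-nef, since $\Gamma'$ is nef over $Z$. Also $p_*F\geq0$, since $g$ is an isomorphism in codimension one and $\phi$ is $g_*\Gamma$-non-positive. The negativity lemma gives $F\geq0$. Hence $(X',B'+\Gamma')$ is klt and has the same log canonical model as $(X,B+\Gamma)$.

Push forward a fixed set of rational generators of the piece. We get effective divisors $G_j$ on $X'$, nef over $Z$, such that
\[
\Gamma'\equiv f'^*N+\sum_{j\in J}d_jG_j,\qquad d_j\in\Qq_{>0},
\]
for some subset $J$, where $f'\colon X'\to Z$. By Theorem~\ref{thm:geography}(1), the $G_j$ and $\Gamma'$ are semiample over $Z$. Let $\pi\colon X'\to T$ be the contraction over $Z$ defined by $\sum_{j\in J}G_j$. It is also the one defined by $\Gamma'$. So $G_j\sim_\Qq\pi^*H_j$ for $j\in J$, and $\Gamma'=\pi^*\De$ with $\De\geq0$. After adding multiples of $L$ to the $H_j$ and changing $N$, the $H_j$ are semiample and $L+\sum H_j$ is ample.

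The data $(X',B')$, $\pi$ and $H_j$ depend only on the piece and on $J$, so they have finitely many possibilities. For each of them, the resulting divisors $\De$ satisfy (A1)--(A3), and $\proj R(T,L+\De)$ is the log canonical model of $(X,B+\Gamma)$.
\end{proof}

\section{A uniform estimate for orders of vanishing}\label{sec:estimate}

Let $T\dto Y$ be a birational contraction of normal projective varieties, with $Y$ $\Qq$-factorial. Write $N_Y$ for the pushforward of a $\Qq$-Cartier divisor $N$ on $T$. For a valuation $v$, define
\[
\beta_v^Y(N)=v(N_Y)-v(N).
\]
If $N\equiv0$, then $N$ and $N_Y$ have the same pullback to a common resolution, by the negativity lemma. Hence $\beta^Y_v\in N_1(T)$. It has the following properties.
\begin{enumerate}
\item[(B1)] If $N\geq0$, then $\beta_v^Y(N)\geq-v(N)$. Applying this to general ample divisors gives $\beta_v^Y\in\NE(T)$.
\item[(B2)] If $r(Y)$ is finite, then $r(Y)\beta_v^Y$ takes integer values on Cartier divisors.
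\item[(B3)] If $Y=\proj R(T,D)$ with $D$ big and $R(T,D)$ finitely generated, then $\beta_v^Y(D)=-\sigma_v(D)\leq0$, by \eqref{eq:ample}.
\end{enumerate}

\begin{lemma}\label{lem:division}
Let $\pi\colon T\to S$ be a contraction of normal projective varieties, $H$ a $\Qq$-Cartier divisor on $T$, and $A$ an ample divisor on $S$. There are $c\in\Qq_{>0}$ and an effective $\Qq$-Cartier divisor $R$ on $T$ with the following property. Suppose that $0\leq E\sim_\Qq\pi^*N+dH$ with $d\in\Qq_{>0}$, and let $v$ be a valuation. Then there is a divisor $0\leq E'\sim_\Qq N+cdA$ such that
\[
v(\pi^*E')\leq v(E)+d\,v(R).
\]
\end{lemma}

\begin{proof}
After rescaling, $H$ is Cartier and $A$ is very ample. The assertion is homogeneous in $(N,d,E)$. So we may assume that $N$ is Cartier, $d$ is an integer and $E\in|\pi^*N+dH|$.

Any effective divisor on a resolution of $T$ is bounded above by the pullback of an effective Cartier divisor on $T$. Thus we may replace $T$ by a resolution with a generically finite surjective morphism $\tau\colon T\to P=S\times\Pp^e$ over $S$. Put $M=A\boxtimes\Oo(1)$ and $\delta=\deg\tau$. Choose an integer $a>0$ such that $a\tau^*M-H\sim R_1\geq0$ and there is an injection
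\[
\tau_*\Oo_T\hookrightarrow\Oo_P(aM)^{\oplus\delta}.
\]
Its cokernel is torsion, so it is killed by the ideal of an effective Cartier divisor $R_2$.

The divisor $E+dR_1$ is cut out by a section $s$ of $\tau^*(N+daM)$. Let $s_1,\dots,s_\delta\in H^0(P,N+(d+1)aM)$ be its coordinates. Locally on $P$ we have $\rho s=\sum s_ke_k$, where $\rho$ is an equation of $R_2$ and the $e_k$ are sections of $\tau_*\Oo_T$. Hence, for some $k$,
\[
v(\tau^*s_k)\leq v(E)+d\,v(R_1)+v(\tau^*R_2).
\]
Write $s_k$ as a form in the coordinates of $\Pp^e$ with coefficients in $H^0(S,N+(d+1)aA)$. Some coefficient $s'$ satisfies $v(\pi^*s')\leq v(\tau^*s_k)$. Let $E'$ be the sum of $\operatorname{div}s'$ and a general member of $|(d-1)aA|$. The lemma follows with $c=2a$ and $R=R_1+\tau^*R_2$.
\end{proof}

\begin{proposition}\label{prop:estimate}
Fix an admissible family and a norm on $N_1(T)$. There are $c>0$ and an effective $\Qq$-Cartier divisor $R$ on $T$ such that
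\[
\|\beta_v^Y\|\leq c\,v(\De+R)
\]
for every valuation $v$ and every $\De\in\mathcal D$ whose model $Y$ is $\Qq$-factorial.
\end{proposition}

\begin{proof}
Write $\beta=\beta_v^Y$ and $D=L+\De$. By (B1) and (B3),
\begin{equation}\label{eq:base}
\beta(L)=\beta(D)-\beta(\De)\leq v(\De).
\end{equation}
There are finitely many orderings of the $H_j$, so we may assume that $d_1\geq\dots\geq d_m$ in (A1).

Fix $j$. Let $\pi\colon T\to S$ be the contraction defined by $L_j=L+H_1+\dots+H_{j-1}$, and write $L_j\sim_\Qq\pi^*A$. The morphism $h$ factors through $\pi$, and $H_1,\dots,H_{j-1}$ descend to $S$. Thus
\[
D\equiv\pi^*N+\sum_{k\geq j}d_kH_k
\]
for some $\Qq$-Cartier divisor $N$ on $S$. Put $H=\sum_{k\geq j}H_k$. The divisor $D'=\pi^*N+d_jH$ is numerically the sum of $D$ and a semiample divisor. So it is big, and $\sigma_v(D')\leq\sigma_v(D)=-\beta(D)$.

Let $c_j$ and $R_j$ be given by Lemma~\ref{lem:division} for $\pi$, $H$ and $A$. For $0\leq E\sim_\Qq D'$, that lemma and (B1) give
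\[
-\beta(\pi^*N)-c_jd_j\beta(L_j)\leq v(\pi^*E')\leq v(E)+d_jv(R_j).
\]
Taking the infimum over $E$, we obtain
\[
\sum_{k\geq j}d_k\beta(H_k)=\beta(D)-\beta(\pi^*N)\leq d_j\bigl(c_j\beta(L_j)+v(R_j)\bigr).
\]
All terms on the left are non-negative, and $d_j>0$. Hence
\[
\beta(H_j)\leq c_j\beta(L_j)+v(R_j).
\]
Starting from \eqref{eq:base}, induction on $j$ bounds $\beta(L+\sum H_j)$ by a fixed multiple of $v(\De+\sum R_j)$. Since $L+\sum H_j$ is ample and $\beta\in\NE(T)$, this bounds $\|\beta\|$ as required.
\end{proof}

\section{Log canonical models of bounded index}\label{sec:finite}

Fix an admissible family and an integer $r$. Let $\mathcal F$ be the set of its models $Y$ with $r(Y)\leq r$. For each of them choose a divisor $D(Y)=L+\De$ which defines it.

We identify each point of a birational model of $T$ with its local ring in $\Cc(T)$. With this convention, $Y\cap Y'$ is the largest open subset on which the birational map $Y\dto Y'$ is an open immersion.

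\begin{lemma}\label{lem:agree}
\begin{enumerate}
\item For a fixed valuation $v$, the center of $v$ on $Y$ takes finitely many values as $Y$ ranges over $\mathcal F$.
\item For a fixed $Y\in\mathcal F$, the set $Y\cap Y'$ takes finitely many values as $Y'$ ranges over $\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y,Y'\in\mathcal F$ and put $D'=D(Y')$. For divisible $k$, choose a basis $s_0,\dots,s_l$ of $H^0(T,kD')$ such that $E=\operatorname{div}s_0$ satisfies $v(E)=k\sigma_v(D')$. By (B3),
\begin{equation}\label{eq:compare}
k(\beta_v^Y-\beta_v^{Y'})(D')=v(E_Y)\geq0.
\end{equation}
If equality holds, then the functions $s_i/s_0$ are regular at the center of $v$ on $Y$. So $Y\dto Y'$ is a morphism there.

Let $\mathcal V$ be either a single valuation, or the set of all $\ord_t$ for closed points $t$ of a fixed resolution of $T$. By Proposition~\ref{prop:estimate} and (A3), the classes $\beta_v^Y$ with $v\in\mathcal V$ and $Y\in\mathcal F$ are bounded. By (B2) they form a finite set. Let $\Omega$ be the set of their differences. Divide $\mathcal F$ into finitely many parts according to the signs, in $\{-,0,+\}$, of the numbers $\omega(D(Y))$ for $\omega\in\Omega$.

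Suppose that $Y$ and $Y'$ lie in the same part. Let $v\in\mathcal V$ and put $\omega=\beta_v^Y-\beta_v^{Y'}$. By \eqref{eq:compare} and symmetry,
\[
\omega(D(Y'))\geq0\geq\omega(D(Y)).
\]
The two numbers have the same sign, so both vanish. Hence the birational map and its inverse are defined at the centers of $v$, and these centers coincide. This proves (1).

For (2), use a resolution $T'$ of $T$ which maps to $Y$. Let $Y'$ and $Y''$ lie in the same part, and let $y\in Y\cap Y'$ be a closed point. Choose a closed point $t\in T'$ over $y$. Then $y$ is the center of $\ord_t$ on $Y'$, and hence on $Y''$. By symmetry $Y\cap Y'=Y\cap Y''$.
\end{proof}

\begin{proposition}\label{prop:finite}
For every $b$, only finitely many $Y\in\mathcal F$ satisfy $\balg_{2k}(Y)\leq b$ for all $k$.
\end{proposition}

\begin{proof}
Suppose that there are infinitely many. Consider pairs $(U,I)$, where $I$ is an infinite set of such models and $U$ is a nonempty open subset of every $Y\in I$. Such pairs exist by Lemma~\ref{lem:agree}(2). Say that $(U',I')$ extends $(U,I)$ if $U'\supset U$ and $I'\subset I$.

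Every pair has an extension with $U'\neq U$. Indeed, choose $Y\in I$ with $Y\neq U$, and a valuation $v$ centered in $Y\setminus U$. It has no center on $U$. By Lemma~\ref{lem:agree}(1), after shrinking $I$ it has the same center on all members of $I$. Fix $Y_1\in I$. By Lemma~\ref{lem:agree}(2), after shrinking $I$ again, the set $U'=Y_1\cap Y'$ is independent of $Y'\in I$. It contains $U$ and the center of $v$.

Let $k(U,I)\geq0$ be the maximum of $\dim(U'\setminus U)$ over all extensions. Choose $(U,I)$ with $k=k(U,I)$ minimal. This number cannot increase under extension, so it equals $k$ for every extension of $(U,I)$. Hence there are successive extensions $(U,I)=(U_0,I_0),(U_1,I_1),\dots$ with
\[
\dim(U_s\setminus U_{s-1})=\dim(U_s\setminus U)=k\qquad(s\geq1).
\]
Thus $U_s\setminus U$ has at least $s$ irreducible components of dimension $k$.

Take $Y\in I_s$ and put $\Sigma=Y\setminus U$. Since $U_s\setminus U$ is open in $\Sigma$, the closures of these components are irreducible components of $\Sigma$. Their classes in $H_{2k}(\Sigma,\Qq)$ are linearly independent. To see this, restrict in Borel-Moore homology to an open subset of $\Sigma$ which is a disjoint union of dense open subsets of these components. The exact sequence
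\[
H^{\rm BM}_{2k+1}(U,\Qq)\longrightarrow H_{2k}(\Sigma,\Qq)\longrightarrow H_{2k}(Y,\Qq)
\]
now gives $s\leq\dim H^{\rm BM}_{2k+1}(U,\Qq)+b$. This is false for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We assume only that $K_X+B$ is big or that (H) holds. By Proposition~\ref{prop:reduction}, it suffices to consider the log canonical models $Y$ in one admissible family. They have rational singularities. Put $n=\dim T$, and fix a resolution $T'$ of $T$. If $n\leq1$, then $Y=T$, so let $n\geq2$.

We first prove (3). Let $Y$ be $\Qq$-factorial. Clearly $\balg_0(Y)=\balg_{2n}(Y)=1$. Since $T'\dto Y$ is a birational contraction, $\balg_{2n-2}(Y)$ and $\rho(Y)$ are at most $\rho(T')$. For a resolution $\widetilde Y\to Y$ we have $H^2(Y,\Oo_Y)\simeq H^2(\widetilde Y,\Oo_{\widetilde Y})$. Comparing the exponential sequences gives
\[
b_2(Y)-\rho(Y)\leq b_2(\widetilde Y)-\rho(\widetilde Y)=b_2(T')-\rho(T').
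\]
Hence $\balg_2(Y)\leq b_2(T')$. So $\balg_{2k}(Y)$ is automatically bounded unless $2\leq k\leq n-2$, and (3) follows from Proposition~\ref{prop:finite}. For $n\leq3$ this range is empty, which gives (2).

For (1) it remains to bound $r(Y)$ when $n=2$. Now $T'\to Y$ is a morphism. Its exceptional curves are rational, because $Y$ has rational singularities, and there are fewer than $\rho(T')$ of them. Their intersection matrix is negative definite, with diagonal entries bounded by Theorem~\ref{thm:hao}. So the absolute value $\delta$ of its determinant is bounded. For an integral Weil divisor $W$ on $Y$, the numerical pullback of $\delta W$ to $T'$ is integral. As the singularities are rational, $\delta W$ is Cartier \cite[\S\S12,~17]{Lip69}. Thus $r(Y)\leq\delta$.
\end{proof}

\section{Smooth log canonical models of minimal fourfolds}\label{sec:four}

By Theorem~\ref{thm:main}, only four-dimensional smooth models remain to be counted. We have no a priori bound on $\balg_4$, so we study the flips leading from such a model to a minimal one.

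\subsection{Chains of flips}

Consider a sequence of flips of smooth projective fourfolds
\begin{equation}\label{eq:chain}
Y_N\dto Y_{N-1}\dto\cdots\dto Y_0
\end{equation}
as in Theorem~\ref{thm:kawamata}. We identify the spaces $N^1(Y_j)$, and also their duals, and write $K$ for the canonical class. Step $j$ replaces planes in $Y_j$ by curves in $Y_{j-1}$. These curves have a common class $C_j$ with $K\cdot C_j=1$, and the lines in the planes have class $-C_j$.

Let $E_j$ be the exceptional divisor of the common blow-up, and let $p,q$ be its maps to $Y_{j-1},Y_j$. For every divisor $M$,
\begin{equation}\label{eq:flip}
q^*M_{Y_j}=p^*M_{Y_{j-1}}+(M\cdot C_j)E_j.
\end{equation}
In particular $a(v;Y_{j-1})=a(v;Y_j)+v(E_j)$. The planes form a smooth subvariety of codimension two, so $2v(E_j)\leq a(v;Y_j)$. Hence
\begin{equation}\label{eq:discrepancy}
a(v;Y_j)\leq a(v;Y_0)\leq(3/2)^ja(v;Y_j).
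\end{equation}

\begin{lemma}\label{lem:effective}
Each class $C_j$ lies in $\NE(Y_0)$.
\end{lemma}

\begin{proof}
Write $\alpha\succeq\alpha'$ if $\alpha-\alpha'\in\NE(Y_0)$, and put $C_0=0$. Define a function $c_k$ on the scheme points of $Y_k$ as follows. Set $c_0=0$. Set $c_k(y)=C_k$ if $y$ lies on a plane of step $k$, and $c_k(y)=c_{k-1}(y)$ otherwise. We prove by induction:
\begin{enumerate}
\item[(i)$_k$] $c_k(y)\succeq c_k(\xi)$ whenever $y$ lies in the closure of $\xi$;
\item[(ii)$_k$] $C_{k+1}\succeq c_k(y)$ whenever $y$ lies on a curve of step $k+1$.
\end{enumerate}
Since $c_k$ vanishes at the generic point of $Y_k$, these imply the lemma. Statement (i)$_0$ is trivial.

Assume (i)$_i$ for $i\leq k$ and (ii)$_i$ for $i<k$. Let $\ell\subset Y_k$ be a curve of step $k+1$. Follow its strict transforms $\ell_i\subset Y_i$ as $i$ decreases, until $\ell_j$ lies in a plane of step $j$. If this never happens, put $j=0$. By \eqref{eq:flip},
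\[
C_{k+1}=[\ell_j]+\sum_{j<i\leq k}m_iC_i,
\]
where $m_i\in\Zz_{\geq0}$ is the intersection number of $E_i$ with the strict transform of $\ell$. If $m_i>0$, then $\ell_{i-1}$ meets a curve of step $i$, so $C_i\succeq C_j$ by (ii)$_{i-1}$ and (i)$_{i-1}$.

If $j>0$, then $[\ell_j]=-dC_j$, where $d$ is the degree of the plane curve $\ell_j$. Intersecting with $K$ gives $\sum m_i=d+1$. If $j=0$, then $[\ell_0]\succeq0$. In both cases
\[
C_{k+1}-C_j\succeq\sum_{j<i\leq k}m_i(C_i-C_j).
\]
Hence $C_{k+1}\succeq C_j$, and $C_{k+1}\succeq C_i$ whenever $m_i>0$. The function $c_k$ takes no other values on $\ell$. This proves (ii)$_k$.

For (i)$_{k+1}$, the only new case is that $y$ lies on a plane of step $k+1$ and $\xi$ does not. Then the closure of $\xi$ in $Y_k$ meets a curve of step $k+1$ at some point $y'$. Therefore $C_{k+1}\succeq c_k(y')\succeq c_k(\xi)$.
\end{proof}

\subsection{Finiteness of smooth models}

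\begin{proof}[Proof of Theorems~\ref{thm:smooth} and~\ref{thm:conditional}]
The first assertion of Theorem~\ref{thm:conditional} was proved in Section~\ref{sec:finite}, and the hypotheses of Theorem~\ref{thm:smooth} imply (H). So it remains to show that a smooth fourfold $X$ satisfying (H) has finitely many smooth four-dimensional log canonical models.

\step{Step 1: a chain attached to each model.}
Let $Y$ be such a model, of a klt pair $(X,\Gamma)$, and put $D=K_X+\Gamma$. Since $K_X$ is nef, (B1) gives $a(v;X)-a(v;Y)=\beta_v^Y(K_X)\geq0$. As $Y$ is smooth, no divisor of $X$ is contracted. So $X\dto Y$ is an isomorphism in codimension one, and $K_Y$ is movable.

Every $K_Y$-minimal model program therefore consists of flips as in Theorem~\ref{thm:kawamata}. Each flip lowers $b_4$. At each stage there are finitely many choices, because the planes are components of the stable base locus of $K$. Thus only finitely many classes $C_j$ occur in all these programs. Add a small general ample divisor to $\Gamma$. We may then assume that $D$ takes distinct values on these classes, while $(X,\Gamma)$ is still klt and $D$ is still ample on $Y$.

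Let $t$ increase from $0$. When $D+tK$ ceases to be ample, it vanishes on a $K$-negative face of the cone of curves. This face is spanned by classes $-C$ with $K\cdot C=1$ and $D\cdot C=-t$, so it is a single ray. After flipping this ray, $D+t'K$ is ample for $t'$ slightly larger than $t$. We obtain a chain \eqref{eq:chain} with $Y_N=Y$ and $K_{Y_0}$ nef, such that
\begin{equation}\label{eq:monotone}
D\cdot C_1<D\cdot C_2<\dots<D\cdot C_N<0.
\end{equation}
On each $Y_j$, the divisor $K+\Gamma/(1+t)$ is ample for some rational $t>0$.

The minimal models $X$ and $Y_0$ are crepant, so $Y_0$ maps to $Z$. It is the ample model of $\Gamma$ over $Z$, and $(Y_0,\Gamma_{Y_0})$ is klt by the negativity lemma.

\step{Step 2: an infinite chain.}
Suppose that there are infinitely many $[Y]$. By Proposition~\ref{prop:reduction}, we may assume that $Y_0=T$ is fixed and that the divisors $\De=\Gamma_{Y_0}$ satisfy (A1) for fixed $H_1,\dots,H_m$. Here $L\sim_\Qq K_T$. All the divisors $\De\geq0$ which satisfy (A1) and have $(T,\De)$ klt form an admissible family. Every $Y_j$ is a model of this family.

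We have $v(\De)<a(v;T)$. For the fixed divisor $R$ of Proposition~\ref{prop:estimate}, the pair $(T,\varepsilon R)$ is klt for some $\varepsilon>0$, so $v(R)\leq a(v;T)/\varepsilon$. Hence there is a constant $c$, independent of the chain, such that
\begin{equation}\label{eq:linear}
\|\beta_v^{Y_j}\|\leq c\,a(v;T)\qquad\text{for all $v$ and $j$}.
\end{equation}

Let $v_j$ be the valuation of a component of $E_j$. Then $a(v_j;Y_j)=2$, and $C_j=\beta_{v_j}^{Y_j}-\beta_{v_j}^{Y_{j-1}}$ by \eqref{eq:flip}. So \eqref{eq:discrepancy} and \eqref{eq:linear} give
\begin{equation}\label{eq:C}
\|C_j\|\leq2c\,a(v_j;T)\leq4c\,(3/2)^j.
\end{equation}
The class $C_j$ is integral, and together with $Y_{j-1}$ it determines $Y_j$. So for each $j$ there are finitely many possible initial segments $Y_0,\dots,Y_j$.

By K\"onig's lemma there is an infinite chain $Y_0,Y_1,\dots$ such that each segment $Y_0,\dots,Y_i$ begins the chain of some divisor $D_i=K+\De_i$. By \eqref{eq:monotone} the classes $C_j$ of this infinite chain are pairwise distinct. Hence $\|C_j\|\to\infty$, and $a(v_j;T)\to\infty$ by \eqref{eq:C}.

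The span of $\{C_j\mid j>k\}$ decreases with $k$. Choose $k_0$ such that it equals a fixed space $V$ for all $k\geq k_0$. The restriction $D_i|_V$ is nonzero for $i>k_0$. Along a subsequence, $D_i|_V/\|D_i|_V\|$ converges to a nonzero linear form $\lambda$ on $V$.

\step{Step 3: $\lambda$ is a negative multiple of $K|_V$.}
By Lemma~\ref{lem:effective}, the classes $h_*C_j$ lie in $\NE(Z)$. They are integral and have degree one against a fixed ample class, so they form a finite set. Also, the numbers $H_l\cdot C_j$ are non-negative with bounded denominators. Choose $k_0<j_1<j_2<\cdots$ such that $h_*C_{j_\mu}$ is constant and, for each $l$, the sequence $H_l\cdot C_{j_\mu}$ is constant or increases to infinity.

Put $\alpha_\mu=C_{j_\mu}-C_{j_1}$. By (A1), $D_i\cdot\alpha_\mu=\sum_ld_{il}\,H_l\cdot\alpha_\mu$ with $d_{il}>0$. Given $\mu$ and $\varepsilon>0$, choose $\nu$ such that $H_l\cdot\alpha_\mu\leq\varepsilon H_l\cdot\alpha_\nu$ for all $l$. For $i\geq j_\nu$ we have $D_i\cdot C_{j_\nu}<0$, and so
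\[
0\leq D_i\cdot\alpha_\mu\leq\varepsilon D_i\cdot\alpha_\nu\leq-\varepsilon D_i\cdot C_{j_1}.
\]
Normalize, let $i\to\infty$, and then let $\varepsilon\to0$. This gives $\lambda(\alpha_\mu)=0$.

By \eqref{eq:monotone}, the sequence $\lambda(C_j)$, $j>k_0$, is non-decreasing and non-positive. It is constant along the $j_\mu$, so it is eventually equal to a constant $-t_*\leq0$. Every tail of the sequence $C_j$ spans $V$, and $K\cdot C_j=1$. Hence $\lambda=-t_*K|_V$, and $t_*>0$ because $\lambda\neq0$.

\step{Step 4: a contradiction with the klt condition.}
For $k>k_0$ put
\[
\gamma_k=\beta_{v_k}^{Y_k}-\beta_{v_k}^{Y_{k_0}}=\sum_{k_0<j\leq k}v_k(E_j)\,C_j\in V,
\qquad a_k=a(v_k;Y_{k_0}).
\]
Then $K\cdot\gamma_k=a_k-2$. By \eqref{eq:discrepancy} and Step~2, $a_k\to\infty$. By \eqref{eq:discrepancy} and \eqref{eq:linear}, the classes $\gamma_k/a_k$ are bounded. Let $\gamma\in V$ be a limit point. It satisfies $K\cdot\gamma=1$.

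Fix $i>k_0$. Since $D_i\cdot C_j<0$ for $j\leq k_0$, equation \eqref{eq:flip} shows that $(Y_{k_0},(\De_i)_{Y_{k_0}})$ is klt. Hence, for every $k>k_0$,
\[
\De_i\cdot\gamma_k=v_k\bigl((\De_i)_{Y_k}\bigr)-v_k\bigl((\De_i)_{Y_{k_0}}\bigr)>-a_k.
\]
So $D_i\cdot\gamma_k>-2$. Dividing by $a_k$ and letting $k\to\infty$ gives $D_i\cdot\gamma\geq0$. This holds for every $i>k_0$, so $\lambda(\gamma)\geq0$. But $\lambda(\gamma)=-t_*<0$ by Step~3. This contradiction completes the proof.
\end{proof}

\end{document}
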